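\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Cd}{\mathbb{C}^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\px}{\psi_{(\xi)}}
\newcommand{\pe}{\psi_{(\eta)}}
\newcommand{\wt}{\bigg(|\xi|^2+\frac{\psi_{(\xi)}^2}{\psi}\bigg)}

\begin{document}

\title[Regularity of degenerate Monge-Amp\`ere equations]{Interior regularity of degenerate real and complex Monge-Amp\`ere equations: a proof with one barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem on the Dirichlet problem for $\det(u_{x^ix^j})=F\ge0$ in a bounded strictly convex $C^3$ domain $D$. It says that the convex solution lies in $C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$ when the boundary data are $C^{1,1}$ and $F^{1/d}$ is Lipschitz and semiconvex.

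The same argument proves his theorem for $\det(u_{z^j\bar z^k})=F\ge0$ in a bounded strictly pseudoconvex $C^3$ domain.

In both problems, the weighted estimates of the first and second derivatives come from the maximum principle and a single explicit barrier.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the Dirichlet problem
\begin{equation}\label{RMA}\tag{Real M-A}
\left\{\begin{array}{rcll}
\det(u_{x^ix^j})&=&F&\text{in }D\\
u&=&G&\text{on }\partial D
\end{array}\right.
\end{equation}
for a convex function $u$ in a bounded strictly convex domain $D\subset\Rd$, $d\ge2$. The function $F\ge0$ is allowed to vanish. The results closest to our subject are these.
\begin{itemize}
\item In \cite{CNS} and \cite{K83}, Caffarelli, Nirenberg and Spruck, and Krylov, obtained $u\in C^\infty(\bar D)$ for smooth data with $F>0$ on $\bar D$.
\item In \cite{K89}, Krylov obtained $u\in C^{1,1}(\bar D)$ when $\partial D$ and $G$ are $C^{3,1}$ and $F^{1/d}\in C^{1,1}(\bar D)$. In \cite{GTW}, Guan, Trudinger and Wang replaced the exponent $1/d$ by $1/(d-1)$.
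\item In \cite{TU}, Trudinger and Urbas obtained $u\in C^{1,1}_{loc}(D)$ when $\partial D$ and $G$ are $C^{1,1}$ and $F=0$.
\item In \cite{Z2}, Zhou obtained $u\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$ when $\partial D$ is $C^3$, $G$ is $C^{1,1}$, and $F^{1/d}$ is Lipschitz and semiconvex. In terms of a defining function $\psi$ of $D$, his estimate reads
\begin{equation}\label{main}
u_{(\xi)(\xi)}\le N\wt.
\end{equation}
\end{itemize}

The complex counterpart of (\ref{RMA}) is
\begin{equation}\label{CMA}\tag{Complex M-A}
\left\{\begin{array}{rcll}
\det(u_{z^j\bar z^k})&=&F&\text{in }D\\
u&=&G&\text{on }\partial D,
\end{array}\right.
\end{equation}
with $u$ plurisubharmonic and $D\subset\Cd$ bounded and strictly pseudoconvex.
\begin{itemize}
\item In \cite{BT}, Bedford and Taylor proved interior $C^{1,1}$-regularity in the ball by using its automorphisms.
\item In \cite{CKNS}, Caffarelli, Kohn, Nirenberg and Spruck solved the smooth non-degenerate problem. Krylov's global $C^{1,1}$ theorem in \cite{K89} also covers (\ref{CMA}).
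\item In \cite{Z2}, Zhou proved (\ref{main}) and interior $C^{1,1}$-regularity for $C^{1,1}$ boundary data in any strictly pseudoconvex $C^3$ domain.
\item In \cite{DS}, Dinew and Sroka gave an analytic proof of Krylov's theorem, adapting the real arguments of Ivochkina, Trudinger and Wang \cite{ITW} and of Ivochkina (see \cite{Iv}). It includes the weakly interior estimate
\begin{equation}\label{weak}
\sup_{D'}|u_{xx}|\le\ve\sup_{\partial D}|u_{xx}|+N(\ve,D'),\qquad D'\Subset D.
\end{equation}
\end{itemize}

Our purpose is to give a simple proof of Zhou's two theorems. He deduces them from the probabilistic theory of \cite{Z1}. That theory builds first and second quasiderivatives of controlled diffusions by time change, rotation and change of measure, proves convergence theorems for them, and combines two local supermartingales. The analytic proof of (\ref{weak}) uses instead an auxiliary degenerate operator with drift in $2d+1$ variables. Its conclusion involves the full Hessian on $\partial D$, which $C^{1,1}$ boundary data do not control.

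We need neither construction. We introduce the bilinear form
\begin{equation}\label{B}
\begin{gathered}
B(\xi,\zeta)=B(x;\xi,\zeta)=\varphi\,\xi\cdot\zeta+\frac{\px\psi_{(\zeta)}}{\rho},\\
\varphi=(\psi+\delta)^{1-\kappa},\qquad
\rho=\frac{(\psi+\delta)^\kappa-\delta^\kappa}{\kappa},
\end{gathered}
\end{equation}
with small constants $\kappa,\delta>0$, and maximize
$$\frac{u_{(\xi)(\xi)}+u_{(\xi)}^2}{B(\xi,\xi)}.$$
Since $\rho$ vanishes on $\partial D$, a boundary maximum can occur only in a tangent direction, where the data give a bound. At an interior maximum we extend $\xi$ to an affine vector field and apply the linearized Monge-Amp\`ere operator. The same form $B$ gives the first derivative estimate, and the complex case needs no new computation.

Several ideas come from earlier work. Forcing tangency by a weight of size $\px^2/\psi$, and moving $\xi$ by a dilation plus a correction that cancels $\psi_{xx}\xi$, belong to the method of Krylov \cite{K93} and Zhou \cite{Z1,Z2}. The form (\ref{B}) modifies the barrier for (\ref{weak}), which \cite{DS} takes from Ivochkina. The essential change is the subtraction of $\delta^\kappa$, which removes the boundary Hessian from the estimate. Differentiating the equation along affine fields is standard; see \cite{ITW,GMYZ}. Adding the square of a lower order derivative is the classical device of Bernstein and Pogorelov. Here it does the work of the change of measure in \cite{Z1} and of the extra variable in \cite{DS}.

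As in \cite{Z1} and \cite{DS}, we take the classical solvability of the non-degenerate problem as known. We use none of its estimates. Probability enters only to identify the solution with the value function in Zhou's statements. One inequality in the complex theorem of \cite{Z2} is false as printed, and we prove its corrected form; see Remark \ref{correction}.

Section 2 contains the real theorem and its proof. Section 3 contains the complex theorem and the linear algebra that carries the proof over.

Our notation follows \cite{Z2}. The real gradient and Hessian of $h$ are $h_x$ and $h_{xx}$, and
$$h_{(\xi)}=h_{x^i}\xi^i,\qquad h_{(\xi)(\eta)}=h_{x^ix^j}\xi^i\eta^j,$$
with summation over repeated indices, and similarly for third derivatives. We use the same formulas when $\xi$ and $\eta$ depend on $x$. The Euclidean inner product is $\xi\cdot\eta$. For a matrix $A$, $|A|$ is the operator norm and $A^*$ is the adjoint. The norms in $C^k(\bar D)$ and $C^{k,1}(\bar D)$ are $|\cdot|_{k,D}$ and $|\cdot|_{k,1,D}$. Constants $N$ and $C$ may change from line to line, and they depend on norms only through upper bounds.

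\section{Interior $C^{1,1}$ regularity for the real equation}

\subsection{Statement of the theorem}
Let $D=\{x\in\Rd:\psi(x)>0\}$ be a bounded domain, where $\psi$ is of class $C^3$ and
\begin{equation}\label{psi}
|\psi_x|\ge1\ \text{ on }\partial D,\qquad \psi_{xx}\le-I\ \text{ in }\bar D.
\end{equation}
A defining function with negative definite Hessian in $\bar D$ satisfies (\ref{psi}) after multiplication by a constant. The same normalization is made in \cite{Z2}, and all constants refer to the normalized $\psi$.

Given a $d$-dimensional Wiener process $w_t$, denote by $\mathfrak A$ the set of progressively measurable $\mathbb R^{d\times d}$-valued processes $\alpha_t$ for which $a_t=\frac12\alpha_t\alpha_t^*$ has trace one. For $\alpha\in\mathfrak A$ and $x\in\bar D$, put $x_t=x+\int_0^t\alpha_s\,dw_s$, and let $\tau$ be the first time that $x_t\notin D$.

\begin{theorem}[Zhou]\label{real}
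Let $f,g\in C^{0,1}(\bar D)$ with $f\ge0$, and set
\begin{equation}\label{value}
v(x)=\sup_{\alpha\in\mathfrak A}E\bigg[g(x_\tau)+\int_0^\tau(\det a_t)^{1/d}f(x_t)\,dt\bigg],\qquad u=-v.
\end{equation}

{\rm(i)} We have $u\in C^{0,1}_{loc}(D)\cap C(\bar D)$, and a.e. in $D$,
\begin{equation}\label{first}
|u_{(\xi)}|\le N\bigg(|\xi|+\frac{|\px|}{\psi^{1/2}}\bigg),\quad\forall\xi\in\Rd,
\end{equation}
with $N=N(|f|_{0,1,D},|g|_{0,1,D},|\psi|_{3,D},d)$.

{\rm(ii)} Suppose also that $g\in C^{1,1}(\bar D)$ and that $f+K|x|^2$ is convex for some constant $K$. Then $u\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and a.e. in $D$,
\begin{equation}\label{second}
0\le u_{(\xi)(\xi)}\le N\wt,\quad\forall\xi\in\Rd,
\end{equation}
with $N=N(|f|_{0,1,D},|g|_{1,1,D},|\psi|_{3,D},K,d)$. Moreover, $u$ is the only convex function in this class such that
\begin{equation}\label{eq}
\det(u_{xx})=(f/d)^d\ \text{ a.e. in }D,\qquad u=-g\ \text{ on }\partial D.
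\end{equation}
\end{theorem}

\begin{remark}
Problem (\ref{RMA}) is the case $f=dF^{1/d}$, $g=-G$. Data in $C^{1,1}(\partial D)$ are covered, since they extend to $C^{1,1}(\bar D)$. As noted in \cite{Z2}, estimate (\ref{first}) goes back to Krylov \cite{K93}.
\end{remark}

\begin{remark}
The sharpness of (\ref{second}) is left open in \cite{Z2}. The factor $1/\psi$ cannot be replaced by $o(1/\psi)$. Take $\psi=1-|x|^2$, $f=0$ and $u=h(s)$ with $s=1-x^1$, where $h''=1/s$ on $S=\bigcup_{j\ge1}\big(2^{-j},2^{-j}(1+j^{-2})\big)$ and $h''=0$ elsewhere. Since $h''$ is integrable, $h$ is $C^1$ on $[0,2]$. The tangential gradient of $s$ on the sphere has squared length at most $2s$, so $u|_{\partial D}\in C^{1,1}$. Thus $u$ is a solution of the kind described in (ii). On the $x^1$-axis, $\psi u_{x^1x^1}=2-s>1$ whenever $s\in S$, and the inequality persists near these points.
\end{remark}

\subsection{Proof of Theorem \ref{real}}\label{proofsec}
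We first establish the property of $B$ that we need. Then we estimate smooth solutions, and finally we pass to the limit.

With Section 3 in mind, write $Hh=h_{xx}$ for the matrix that appears in the equation, and put $L_ah=\tr(aHh)$. Let $\mathbb A$ be the set of self-adjoint matrices $a\ge0$ with trace one. By (\ref{psi}), $L_a\psi\le-1$ for $a\in\mathbb A$. We use three elementary facts.
\begin{itemize}
\item[(A1)] For each $a\in\mathbb A$ there are finitely many vectors $\eta_k$ such that $L_ah=\sum_kh_{(\eta_k)(\eta_k)}$ for all $h$, and $\sum_k|\eta_k|^2\le1$. (Take the columns of $\sqrt a$.)
\item[(A2)] For any matrix $T$ and vector $y$, $L_a[h(Tx+y)]=(L_{TaT^*}h)(Tx+y)$.
\item[(A3)] For vectors $p\ne0$ and $q$, the matrix $Q=pq^*/|p|^2$ satisfies $|Q|=|q|/|p|$ and $p\cdot Q\eta=q\cdot\eta$ for all $\eta$.
\end{itemize}

\begin{lemma}\label{barrier}
There are $\kappa\in(0,1/2]$ and $\delta,c,N_0>0$, depending only on $|\psi|_{3,D}$ and $d$, for which the form (\ref{B}) has the following two properties. First,
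\begin{equation}\label{comp}
c\wt\le B(\xi,\xi)\le N_0\wt.
\end{equation}
Second, for each $x_0\in D$ and each vector $\xi$ there is a matrix $A$ such that the field $X(x)=\xi+A(x-x_0)$ satisfies, at $x_0$ and for all $a\in\mathbb A$,
\begin{equation}\label{key}
L_a\big[B(X,X)\big]\le N_0\sum_kB(\xi,\eta_k)^2-c\big(B(\xi,\xi)+|A|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Here $C$ denotes constants that depend only on $|\psi|_{3,D}$ and $d$, and not on $\kappa$ or $\delta$. As functions of $\psi$, the weights satisfy
$$\rho'=1/\varphi,\qquad\varphi'>0>\varphi'',\qquad(\varphi')^2\le\varphi|\varphi''|/\kappa.$$
We take
$$A=rI+Q,\qquad r=\frac{\px}{\varphi\rho}(x_0),$$
with $Q$ to be chosen. Fix a vector $\eta$, and let dots denote derivatives in $s$ along $x_0+s\eta$ at $s=0$. For $h=\psi_{(X)}$ we have $h/\rho=r\varphi$ at $x_0$, and
\begin{gather*}
\dot h=\psi_{(\xi)(\eta)}+\psi_{(A\eta)},\qquad
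\ddot h=\psi_{(\xi)(\eta)(\eta)}+2\psi_{(A\eta)(\eta)},\\
\dot\rho=\pe/\varphi,\qquad
\ddot\rho=\psi_{(\eta)(\eta)}/\varphi-\varphi'\pe^2/\varphi^2.
\end{gather*}
The two parts of $B(X,X)$ have second derivatives
\begin{align*}
\Big[\frac{h^2}{\rho}\Big]_{(\eta)(\eta)}
&=\frac2\rho\Big(\dot h-\frac h\rho\dot\rho\Big)^2+2\frac h\rho\ddot h-\frac{h^2}{\rho^2}\ddot\rho,\\
\big[\varphi|X|^2\big]_{(\eta)(\eta)}
&=\big(\varphi'\psi_{(\eta)(\eta)}+\varphi''\pe^2\big)|\xi|^2+4\varphi'\pe\,\xi\cdot A\eta+2\varphi|A\eta|^2.
\end{align*}
Substituting and adding, we get
\begin{align*}
\big[B(X,X)\big]_{(\eta)(\eta)}
={}&\big(3\varphi r^2+\varphi'|\xi|^2\big)\psi_{(\eta)(\eta)}+2\varphi|r\eta+Q\eta|^2\\
&+\varphi'\big(r^2\pe^2+4r\pe\,\xi\cdot\eta\big)\\
&+\varphi''|\xi|^2\pe^2+4\varphi'\pe\,\xi\cdot Q\eta\\
&+\frac2\rho\big(\psi_{(\xi)(\eta)}+\psi_{(Q\eta)}\big)^2
+2\varphi r\big(\psi_{(\xi)(\eta)(\eta)}+2\psi_{(Q\eta)(\eta)}\big).
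\end{align*}
The second line is at most
$$2\varphi'\big(r\pe+\xi\cdot\eta\big)^2=2\varphi'\varphi^{-2}B(\xi,\eta)^2.$$
By completing the square, the third line is at most
$$4(\varphi')^2|Q\eta|^2/|\varphi''|\le4\varphi|Q\eta|^2/\kappa.$$
Now put $\eta=\eta_k$ and sum over $k$. Since $L_a\psi\le-1$ and $\sum_k|\eta_k|^2\le1$,
\begin{equation}\label{sum}
L_a\big[B(X,X)\big]\le\frac{2\varphi'}{\varphi^2}\sum_kB(\xi,\eta_k)^2-\varphi r^2-\varphi'|\xi|^2+R,
\end{equation}
where
$$R=\frac2\rho\sum_k\big(\psi_{(\xi)(\eta_k)}+\psi_{(Q\eta_k)}\big)^2+C\varphi|r|\big(|\xi|+|Q|\big)+\frac6\kappa\varphi|Q|^2.$$
We shall arrange that
\begin{equation}\label{R}
|Q|\le C|\xi|,\qquad R\le\tfrac12\big(\varphi r^2+\varphi'|\xi|^2\big).
\end{equation}

\emph{Case 1: $(\psi+\delta)^\kappa\ge2\delta^\kappa$ at $x_0$.} Take $Q=0$. We have $\varphi|r|=|\px|/\rho$ and $\rho\varphi'\ge1/(4\kappa)$, so
$$R\le C|\xi|^2/\rho\le4C\kappa\varphi'|\xi|^2.$$
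Fix $\kappa$ so small that (\ref{R}) follows. This choice does not depend on $\delta$.

\emph{Case 2: $\psi+\delta<2^{1/\kappa}\delta$ at $x_0$.} Let $\ell=\operatorname{dist}(x_0,\partial D)$. The function $\psi+\frac12|x-x_0|^2$ is superharmonic, so $\psi(x_0)\ge\ell^2/2$. Hence $|\psi_x(x_0)|\ge1-C\ell\ge1/2$ if $\delta$ is small. Apply (A3) with $p=\psi_x$ and $q=-\psi_{xx}\xi$. The resulting $Q$ satisfies $|Q|\le C|\xi|$ and makes the first term of $R$ vanish. Therefore
$$R\le\tfrac12\varphi r^2+C\kappa^{-1}\varphi|\xi|^2.$$
In this case $\varphi\le2(\psi+\delta)\varphi'\le2^{1+1/\kappa}\delta\varphi'$, so (\ref{R}) holds once $\delta$ is fixed small enough.

With $\kappa$ and $\delta$ fixed, each of $\varphi$, $\varphi'$ and $\rho/\psi$ lies between two positive constants. This gives (\ref{comp}), and also
$$B(\xi,\xi)+|A|^2=\varphi|\xi|^2+\rho\varphi^2r^2+|rI+Q|^2\le N\big(\varphi r^2+\varphi'|\xi|^2\big).$$
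Now (\ref{key}) follows from (\ref{sum}) and (\ref{R}).
\end{proof}

Call the data \emph{regular} if $\psi,f,g\in C^\infty(\bar D)$ and $f>0$ on $\bar D$. For regular data, the theorem of Caffarelli, Nirenberg and Spruck \cite{CNS} states that (\ref{eq}) has a solution in $C^\infty(\bar D)$ with positive definite Hessian. In the next two lemmas $u$ denotes this solution. The arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
L_bu\ge d(\det b\,\det Hu)^{1/d}=(\det b)^{1/d}f\qquad\text{for all }b\ge0,
\end{equation}
with equality at $x$ when $b$ is
$$a(x)=\frac{(Hu(x))^{-1}}{\tr\big[(Hu(x))^{-1}\big]}\in\mathbb A.$$
Let $L=L_{a(x)}$. Then $0\le Lu\le f$ and $L\psi\le-1$, so the maximum principle yields $|u|\le\sup|g|+\psi\sup f$.

\begin{lemma}\label{diff}
Let the data be regular, $x_0\in D$ and $X(x)=\xi+A(x-x_0)$, with any matrix $A$. Then at $x_0$,
$$\big|L[u_{(X)}]\big|\le N\big(|\xi|+|A|\big),\qquad L[u_{(X)(X)}]\ge-N\big(|\xi|^2+|A|^2\big).$$
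The first constant depends only on $|f|_{0,1,D}$ and $d$. The second depends also on $K$.
\end{lemma}

\begin{proof}
By (A2) and (\ref{amgm}), for small real $s$ we have, at $x=x_0$,
$$L\big[u(x+sX(x))\big]\ge(\det a(x_0))^{1/d}\,|\det(I+sA)|^{2/d}f(x_0+s\xi),$$
with equality for $s=0$. So at $s=0$ the first derivatives of the two sides agree, and the second derivative of the left side is at least that of the right. On the left these derivatives are $L[u_{(X)}]$ and $L[u_{(X)(X)}]$. On the right, $\det a\le1$, the $j$th derivative of $|\det(I+sA)|^{2/d}$ is bounded by $N|A|^j$ for $j=1,2$, and $f_{(\xi)(\xi)}\ge-2K|\xi|^2$.
\end{proof}

\begin{lemma}\label{apriori}
Let the data be regular. Then (\ref{first}) holds with $N$ as in Theorem \ref{real}(i). Also $|u_x|\le N$ and (\ref{main}) hold with $N$ as in Theorem \ref{real}(ii).
\end{lemma}

\begin{proof}
We use the following consequence of (\ref{comp}) twice. If $B(x_j;\xi_j,\xi_j)$ is bounded, then a subsequence of $(x_j,\xi_j)$ converges to some $(x_0,\xi)$. Either $x_0\in D$, or $x_0\in\partial D$ and $\px(x_0)=0$, that is, $\xi$ is tangent to $\partial D$. When $x_0\in D$, we take $X$ and $A$ from Lemma \ref{barrier}, and the vectors $\eta_k$ from (A1) with $a=a(x_0)$.

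\emph{Step 1: first derivatives.} For $x\in D$ and any vector $\xi$, let
$$\Phi(x,\xi)=2u_{(\xi)}-B(\xi,\xi)+N_0u^2.$$
It suffices to show that $\sup\Phi\le N$, because then $|u_{(\xi)}|\le N$ whenever $B(\xi,\xi)=1$. Since $u\in C^1(\bar D)$, the values of $B$ stay bounded along a maximizing sequence. Let $(x_0,\xi)$ be a limit point of such a sequence.

If $x_0\in\partial D$, then $u_{(\xi)}=-g_{(\xi)}$, and $\sup\Phi\le2|g_{(\xi)}|-c|\xi|^2+N\le N$.

If $x_0\in D$, maximality in $\xi$ gives $u_{(\eta)}=B(\xi,\eta)$ for every $\eta$. The function $\Phi(x,X(x))$ has a maximum at $x_0$. There, by (\ref{key}) and Lemma \ref{diff},
\begin{align*}
0&\ge2L[u_{(X)}]-L\big[B(X,X)\big]+2N_0uLu+2N_0\sum_kB(\xi,\eta_k)^2\\
&\ge c\big(B(\xi,\xi)+|A|^2\big)-N\big(1+|\xi|+|A|\big).
\end{align*}
As $c|\xi|^2\le B(\xi,\xi)$, we obtain $B(\xi,\xi)\le N$. Hence $\sup\Phi=B(\xi,\xi)+N_0u^2\le N$.

\emph{Step 2: the gradient and the tangential second derivatives.} From now on $N$ is as in Theorem \ref{real}(ii). We have $|L(u+g)|\le N$ in $D$ and $u+g=0$ on $\partial D$, so $|u+g|\le N\psi$. Thus $(u+g)_x=\mu\psi_x$ on $\partial D$, with $|\mu|\le N$. Differentiating $u+g=0$ and $\psi=0$ twice along a boundary curve with velocity $\xi$ gives $(u+g)_{(\xi)(\xi)}=\mu\psi_{(\xi)(\xi)}$. Hence
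\begin{equation}\label{bdry}
|u_x|\le N,\qquad|u_{(\xi)(\xi)}|\le N|\xi|^2\qquad\text{on $\partial D$, for tangent $\xi$.}
\end{equation}
For any constant vector $\xi$, Lemma \ref{diff} with $A=0$ gives $|Lu_{(\xi)}|\le N|\xi|$. The maximum principle, applied to $u_{(\xi)}-N|\xi|\psi$, then shows that $|u_x|\le N$ in $D$.

\emph{Step 3: second derivatives.} Let
$$M=\sup\big\{u_{(\xi)(\xi)}+u_{(\xi)}^2:\ x\in D,\ B(\xi,\xi)=1\big\},$$
which is finite because $u\in C^2(\bar D)$. We must show that $M\le N$, and we may assume $M\ge N_0$. Let $(x_0,\xi)$ be a limit point of a maximizing sequence, so that $|\xi|^2\le1/c$. If $x_0\in\partial D$, then (\ref{bdry}) bounds $M$.

Suppose $x_0\in D$. The function
$$\Psi(x,\zeta)=u_{(\zeta)(\zeta)}+u_{(\zeta)}^2-MB(\zeta,\zeta)$$
is nonpositive and vanishes at $(x_0,\xi)$. Differentiation in $\zeta$ gives $u_{(\xi)(\eta)}+u_{(\xi)}u_{(\eta)}=MB(\xi,\eta)$ for every $\eta$. So at $x_0$,
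$$[u_{(X)}]_{(\eta)}=u_{(\xi)(\eta)}+u_{(A\eta)}=MB(\xi,\eta)+\big(u_{(A\eta)}-u_{(\xi)}u_{(\eta)}\big).$$
By Step 2, the last bracket is bounded by $N(1+|A|)|\eta|$. Using $2(y+z)^2\ge y^2-2z^2$ and Lemma \ref{diff}, we find
\begin{align*}
L[u_{(X)}^2]&=2\sum_k\big([u_{(X)}]_{(\eta_k)}\big)^2+2u_{(\xi)}L[u_{(X)}]\\
&\ge M^2\sum_kB(\xi,\eta_k)^2-N\big(1+|A|^2\big).
\end{align*}
The function $\Psi(x,X(x))$ has a maximum at $x_0$. The last inequality, Lemma \ref{diff} and (\ref{key}) therefore give
$$0\ge L\big[\Psi(x,X(x))\big]\ge M(M-N_0)\sum_kB(\xi,\eta_k)^2+(cM-N)\big(1+|A|^2\big).$$
The first term on the right is nonnegative, so $M\le N/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
\emph{Approximation.} For small $\ve>0$, let $\tilde\psi,\tilde f,\tilde g$ be mollifications of $\psi,f,g$. Choose the radius so small that they are defined near the compact set $\{\psi\ge\ve\}$, and that on this set $\tilde\psi,\tilde\psi_x,\tilde f,\tilde g$ differ from $\psi,\psi_x,f,g$ by less than $\ve$. Put
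$$\psi^\ve=2(\tilde\psi-2\ve),\quad f^\ve=\tilde f+\ve,\quad g^\ve=\tilde g,\quad D_\ve=\{\psi>\ve,\ \psi^\ve>0\}.$$
Then $D_\ve\supset\{\psi\ge3\ve\}$. On $\partial D_\ve$ we have $\psi^\ve=0$, $\ve<\psi<3\ve$ and, for small $\ve$, $|\psi^\ve_x|\ge1$. Mollification preserves bounds on derivatives and the inequalities $H\psi\le-I$ and $f_{xx}\ge-2KI$. So on each component of $D_\ve$ we have regular data. Their solutions $u^\ve$ satisfy Lemma \ref{apriori} with constants independent of $\ve$.

\emph{Convergence to $-v$.} Fix $x\in D_\ve$ and $\alpha\in\mathfrak A$, and let $\tau_\ve$ be the exit time of $x_t$ from $D_\ve$. It\^o's formula for $\psi$ gives
$$E\tau\le\psi(x),\qquad E(\tau-\tau_\ve)\le E\psi(x_{\tau_\ve})\le3\ve.$$
Consequently $E|x_\tau-x|^2\le2\psi(x)$ and $E|x_\tau-x_{\tau_\ve}|^2\le6\ve$. In particular $|v-g|\le N\psi^{1/2}$ in $\bar D$. It\^o's formula for $u^\ve$ and (\ref{amgm}) give
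\begin{equation}\label{verif}
-u^\ve(x)\ge E\bigg[g^\ve(x_{\tau_\ve})+\int_0^{\tau_\ve}(\det a_t)^{1/d}f^\ve(x_t)\,dt\bigg].
\end{equation}
Equality holds for some control. Indeed, the matrix $a(\cdot)$ associated with $u^\ve$ is smooth and positive definite on $\bar D_\ve$. We can thus solve $dx_t=\sqrt{2a(x_t)}\,dw_t$ up to $\tau_\ve$, and use a constant control afterwards.

Since $f$ and $g$ are Lipschitz, the expectations in (\ref{verif}) and (\ref{value}) differ by at most $N\sqrt\ve$, uniformly in $\alpha$. Hence $u=-v$ satisfies $|u-u^\ve|\le N\sqrt\ve$ in $D_\ve$. It follows that $u$ is convex, continuous in $\bar D$, and equal to $-g$ on $\partial D$.

\emph{The estimates.} Note that $\psi^\ve\to2\psi$ in $C^1_{loc}(D)$. For each $\xi$ in a countable dense set, the bounds of Lemma \ref{apriori} pass to the limit in the sense of distributions. This proves (i). Under the hypotheses of (ii), it also proves (\ref{main}) and $|u_x|\le N$, so $u\in C^{0,1}(\bar D)$. Convexity supplies the lower bound in (\ref{second}), and thus $u\in C^{1,1}_{loc}(D)$.

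\emph{The equation.} At almost every $x_0$, the function $u$ has a second order Taylor polynomial $P$. For $\theta>0$, the function $u-P-\frac\theta2|x-x_0|^2$ has a strict local maximum at $x_0$. If we replace $u$ by $u^\ve$, there are local maxima at points tending to $x_0$, and at these points $Hu^\ve\le Hu(x_0)+\theta I$. In the same way, $Hu^\ve\ge Hu(x_0)-\theta I$ at other points tending to $x_0$.

The determinant is monotone on nonnegative matrices. Letting $\ve\to0$ and then $\theta\to0$, we get $(f(x_0)/d)^d\le\det Hu(x_0)$ from the first inequality. The second gives the reverse bound if $Hu(x_0)>0$, and that bound is trivial if $Hu(x_0)$ is singular. This proves (\ref{eq}).

\emph{Uniqueness.} We use Bony's maximum principle in the following form (see \cite{Bony} and \cite[Lemma A.3]{CIL}): if $h\in C^{1,1}_{loc}(D)$ has a local maximum, then for each $\theta>0$ the set $\{h_{xx}\le\theta I\}$ has positive measure. Let $u_1,u_2$ be two solutions with $u_1>u_2$ somewhere. For small $\theta>0$, the function $h=u_1-u_2-2\theta\psi$ has an interior maximum. On a set of positive measure we then have $Hh\le\theta I$, and so $Hu_2\ge Hu_1+\theta I$. Since $Hu_1\ge0$, this contradicts $\det Hu_1=\det Hu_2$ a.e.
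\end{proof}

\section{Interior $C^{1,1}$ regularity for the complex equation}

\subsection{Statement of the theorem}
We identify $z\in\Cd$ with $x=(\operatorname{Re}z,\operatorname{Im}z)\in\mathbb R^{2d}$. The symbols $h_x$, $h_{xx}$, $h_{(\xi)}$ and $h_{(\xi)(\eta)}$ keep their real meaning. The adjoint is now the conjugate transpose, so $\xi\cdot\eta=\operatorname{Re}(\xi^*\eta)$. The complex Hessian $h_{z\bar z}$ has $(j,k)$ entry $h_{z^k\bar z^j}$, and
\begin{equation}\label{levi}
4\xi^*h_{z\bar z}\xi=h_{(\xi)(\xi)}+h_{(i\xi)(i\xi)}.
\end{equation}

Let $D=\{z\in\Cd:\psi(z)>0\}$ be a bounded domain, where $\psi$ is of class $C^3$ and strictly plurisuperharmonic in $\bar D$. As before, we multiply $\psi$ by a constant so that
$$|\psi_z|\ge1\ \text{ on }\partial D,\qquad\psi_{z\bar z}\le-I\ \text{ in }\bar D.$$

Put $W_t=(w^1_t+iw^2_t)/\sqrt2$, where $w^1_t,w^2_t$ are independent $d$-dimensional Wiener processes. Now $\mathfrak A$ consists of the progressively measurable $\mathbb C^{d\times d}$-valued processes $\alpha_t$ for which $a_t=\alpha_t\alpha_t^*$ has trace one. Put $z_t=z+\int_0^t\alpha_s\,dW_s$, and let $\tau$ be the first time that $z_t\notin D$.

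\begin{theorem}[Zhou]\label{complex}
Let $f,g\in C^{0,1}(\bar D)$ with $f\ge0$, and set
$$v(z)=\sup_{\alpha\in\mathfrak A}E\bigg[g(z_\tau)+\int_0^\tau(\det a_t)^{1/d}f(z_t)\,dt\bigg],\qquad u=-v.$$

{\rm(i)} We have $u\in C^{0,1}_{loc}(D)\cap C(\bar D)$, and (\ref{first}) holds a.e. in $D$ for all $\xi\in\Cd$, with $N=N(|f|_{0,1,D},|g|_{0,1,D},|\psi|_{3,D},d)$.

{\rm(ii)} Suppose also that $g\in C^{1,1}(\bar D)$ and that $f+K|z|^2$ is locally convex in $D$ for some constant $K$. Then $u\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and a.e. in $D$, for all $\xi\in\Cd$,
\begin{equation}\label{secondc}
-N\bigg(|\xi|^2+\frac{\psi_{(i\xi)}^2}{\psi}\bigg)\le-u_{(i\xi)(i\xi)}\le u_{(\xi)(\xi)}\le N\wt,
\end{equation}
with $N=N(|f|_{0,1,D},|g|_{1,1,D},|\psi|_{3,D},K,d)$. Moreover, $u$ is the only plurisubharmonic function in this class such that
\begin{equation}\label{eqc}
\det(u_{z\bar z})=(f/d)^d\ \text{ a.e. in }D,\qquad u=-g\ \text{ on }\partial D.
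\end{equation}
\end{theorem}

\begin{remark}
If $f\in C^{1,1}(\bar D)$, the convexity hypothesis holds with $K$ controlled by $|f|_{1,1,D}$. So the statement covers both Theorem 3.1 of \cite{Z2} and the weaker hypothesis discussed in the remark that follows it.
\end{remark}

\begin{remark}\label{correction}
In \cite{Z2} the lower bound is printed as $u_{(\xi)(\xi)}\ge0$, as in the real case. This cannot hold in general. If $f=0$ and $g=\operatorname{Re}\big[(z^1)^2\big]$, then $g(z_t)$ is a martingale for every control, so $u=-g$ and $u_{x^1x^1}=-2$. The correct sign condition is plurisubharmonicity, which is the middle inequality in (\ref{secondc}). The lower bound in (\ref{secondc}) implies the bound $-N|\xi|^2/\psi$ of \cite[Theorem 2.3]{Z1}.
\end{remark}

\subsection{Proof of Theorem \ref{complex}}
We run the argument of Section \ref{proofsec} with vectors in $\Cd$, matrices $a,b,T,A,Q$ in $\mathbb C^{d\times d}$, and $Hh=h_{z\bar z}$. The form $B$ is still the real bilinear form (\ref{B}). It is enough to check the facts on which that argument rests.

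\begin{proof}
We have $L_a\psi\le-1$ for $a\in\mathbb A$, and $|\psi_x|=2|\psi_z|\ge1$ on $\partial D$. If $a=\sigma\sigma^*$ and $\sigma_1,\dots,\sigma_d$ are the columns of $\sigma$, then (\ref{levi}) gives
\begin{equation}\label{La}
L_ah=\sum_l\sigma_l^*h_{z\bar z}\sigma_l=\frac14\sum_l\big(h_{(\sigma_l)(\sigma_l)}+h_{(i\sigma_l)(i\sigma_l)}\big).
\end{equation}
For $a\in\mathbb A$ this is (A1), with the $2d$ vectors $\sigma_l/2$ and $i\sigma_l/2$, whose squared lengths add up to $1/2$. In particular, $h_{xx}\le\theta I$ still implies $Hh\le\theta I$ for $\theta\ge0$. A complex matrix $T$ maps these vectors to the corresponding vectors for $T\sigma$, which proves (A2). For (A3),
$$p\cdot Q\eta=\operatorname{Re}(p^*pq^*\eta)/|p|^2=q\cdot\eta.$$

For regular data, the theorem of Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS} states that (\ref{eqc}) has a solution in $C^\infty(\bar D)$ with positive definite complex Hessian. Inequality (\ref{amgm}) and its equality case hold for Hermitian matrices. Hence Lemmas \ref{barrier}, \ref{diff} and \ref{apriori} hold with the same proofs.

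By (\ref{La}) with $\sigma=\alpha_t$, the drift of $h(z_t)$ in It\^o's formula is $L_{a_t}h$. So the approximation and convergence arguments apply, with equality in (\ref{verif}) for the solution of $dz_t=\sqrt{a(z_t)}\,dW_t$. They prove (i) and show that $u$ is plurisubharmonic, as a locally uniform limit of such functions. Under the hypotheses of (ii) they also give $u\in C^{0,1}(\bar D)$ and the last inequality in (\ref{secondc}).

The middle inequality in (\ref{secondc}) follows from (\ref{levi}), and the first is the last one applied to $i\xi$. Thus $u\in C^{1,1}_{loc}(D)$. The proofs of the equation and of uniqueness used convexity only through $Hu\ge0$, so they apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{Bony}
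J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{265} (1967), A333--A336.

\bibitem{CKNS}
L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. II. Complex Monge-Amp\`ere, and uniformly elliptic, equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 209--252.

\bibitem{CNS}
L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge-Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{37} (1984), 369--402.

\bibitem{CIL}
M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DS}
S. Dinew and M. Sroka, \emph{A priori estimates for the complex Monge-Amp\`ere equation after Krylov}, arXiv:2507.21729.

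\bibitem{GMYZ}
Z. Gao, X.-N. Ma, B. Yu and D. Zhang, \emph{$C^{1,1}$ regularity global estimates for homogeneous complex Hessian equations on punctured domains}, arXiv:2609.14692.

\bibitem{GTW}
P. Guan, N. S. Trudinger and X.-J. Wang, \emph{On the Dirichlet problem for degenerate Monge-Amp\`ere equations}, Acta Math. \textbf{182} (1999), 87--104.

\bibitem{Iv}
N. M. Ivochkina, \emph{Weakly first-order interior estimates and Hessian equations}, Zap. Nauchn. Sem. POMI \textbf{336} (2006), 55--66; English transl., J. Math. Sci. (N.Y.) \textbf{143} (2007), 2875--2882.

\bibitem{ITW}
N. Ivochkina, N. S. Trudinger and X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations \textbf{29} (2004), 219--235.

\bibitem{K83}
N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

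\bibitem{K89}
N. V. Krylov, \emph{Smoothness of the payoff function for a controllable diffusion process in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 66--96.

\bibitem{K93}
N. V. Krylov, \emph{Interior first order derivative estimates for solutions of nonlinear degenerate elliptic equations with constant coefficients}, Comm. Partial Differential Equations \textbf{18} (1993), 1--40.

\bibitem{TU}
N. S. Trudinger and J. I. E. Urbas, \emph{On second derivative estimates for equations of Monge-Amp\`ere type}, Bull. Austral. Math. Soc. \textbf{30} (1984), 321--334.

\bibitem{Z1}
W. Zhou, \emph{Interior regularity of fully nonlinear degenerate elliptic equations, I: Bellman equations with constant coefficients}, arXiv:1302.7062.

\bibitem{Z2}
W. Zhou, \emph{Interior regularity of fully nonlinear degenerate elliptic equations, II: real and complex Monge-Amp\`ere equations}, arXiv:1302.7077.

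\end{thebibliography}

\end{document}
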